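\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\T{{\mathbb T}}
\def\F{{\mathcal F}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{On weak limits of projective orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every power bounded weakly l-sequentially supercyclic
operator on an infinite dimensional Banach space is strongly stable.
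This answers a question of Kubrusly and Duggal, who asked whether
such an operator must be weakly stable. The result extends to bounded
commutative semigroups and has a version for operators whose powers
grow regularly. On incomplete normed spaces, even weak stability can
fail.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and $\T$ is the unit circle in
$\C$. We write $\N$ for the positive integers and $\Z_+$ for
$\N\cup\{0\}$. For a normed space $X$, we denote by $X^*$ its dual, by
$L(X)$ the algebra of bounded linear operators on $X$, and by
$\dim_\R X$ the dimension of $X$ as a real vector space. By a {\it
semigroup} on $X$ we always mean a commutative subset $\F$ of $L(X)$
that contains $I$ and is closed under multiplication. The {\it
projective orbit} of $x\in X$ is
$$
O(\F,x)=\{zSx:z\in\K,\ S\in\F\}.
$$
Let $\Lambda(\F,x)$ be the set of limits of all weakly convergent
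sequences in $O(\F,x)$. The semigroup $\F$ is {\it supercyclic} if
some projective orbit is norm dense, and {\it weakly supercyclic} if
some projective orbit is weakly dense. It is {\it weakly
l-sequentially supercyclic} if $\Lambda(\F,x)=X$ for some $x$. The
last property lies between the other two. We apply these terms to an
operator $T$ by taking $\F=\{T^n:n\in\Z_+\}$, and then write
$\Lambda(T,x)$.

An operator $T$ is {\it power bounded} if $\sup_n\|T^n\|<\infty$. It
is {\it strongly stable} if $\|T^ny\|\to0$ for all $y\in X$, and {\it
weakly stable} if $f(T^ny)\to0$ for all $y\in X$ and $f\in X^*$. It is
{\it weakly quasistable} if $\liminf_n|f(T^ny)|=0$ for all such $y$
and $f$.

Ansari and Bourdon \cite{ab} proved that a power bounded supercyclic
operator on an infinite dimensional Banach space is strongly stable.
In particular, isometries of such spaces are never supercyclic. Both
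statements are false for weak supercyclicity. Sanders \cite{san}
showed that the bilateral shift on $c_0(\Z)$ is weakly supercyclic,
and Bayart and Matheron \cite{bm} found weakly supercyclic unitary
operators. Sequential versions of weak density of orbits were studied
by B\`es, Chan and Sanders \cite{bcs} and by Shkarin \cite{shk}.

Kubrusly and Duggal asked whether the Ansari--Bourdon theorem has the
following weak counterpart, see \cite{kd2,kdq}: {\it is every power
bounded weakly l-sequentially supercyclic operator weakly stable?} The
best result known to us is their theorem \cite{kdq} that such an
operator is weakly quasistable. We show that on Banach spaces the
answer is affirmative, and that the full conclusion of the
Ansari--Bourdon theorem holds.

\begin{theorem}\label{main}
Let $X$ be a Banach space with $\dim_\R X>2$. Then every power bounded
weakly l-sequentially supercyclic operator on $X$ is strongly stable.
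\end{theorem}

The identity on $\C$ and the irrational rotations of $\R^2$ show that
the restriction on the dimension is needed. Theorem~\ref{main} is a
special case of a statement about semigroups, which need not be
finitely generated.

\begin{theorem}\label{semi}
Let $X$ be a Banach space with $\dim_\R X>2$ and let $\F$ be a norm
bounded weakly l-sequentially supercyclic semigroup on $X$. Then there
are $S_k\in\F$ such that $\|S_ky\|\to0$ for every $y\in X$.
\end{theorem}

\begin{corollary}\label{iso}
No semigroup of isometries of a Banach space $X$ with $\dim_\R X>2$ is
weakly l-sequentially supercyclic.
\end{corollary}

For a single operator on a complex space, both hypotheses of
Theorem~\ref{main} can be relaxed.

\begin{theorem}\label{growth}
Let $X$ be a complex Banach space of dimension greater than $1$ and
let $T\in L(X)$. Assume that $\|T^n\|\leq\omega_n$ for $n\in\Z_+$,
where $\omega_n>0$ and $\omega_{n+1}/\omega_n\to1$. If $\Lambda(T,x)$
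is non-meagre in the norm topology for some $x\in X$, then there are
integers $n_k\to\infty$ such that
$$
\lim_{k\to\infty}\frac{\|T^{n_k}y\|}{\omega_{n_k}}=0\ \ \text{for
every $y\in X$.}
$$
\end{theorem}

In particular, if such a $T$ is power bounded and not strongly stable,
then all the sets $\Lambda(T,x)$ are meagre. Recall that a Hilbert
space operator $T$ is {\it hyponormal} if $T^*T\geq TT^*$, and is an
{\it $m$-isometry} if $\sum_{j=0}^m(-1)^j\binom mjT^{*j}T^j=0$.

\begin{corollary}\label{hyp}
On a complex Hilbert space of dimension greater than $1$, no
hyponormal operator and no $m$-isometry is weakly l-sequentially
supercyclic.
\end{corollary}

The unitary operator of Bayart and Matheron is sometimes quoted as
being weakly l-sequentially supercyclic. Corollary~\ref{iso} shows
that it is not: one needs two successive passages to a sequential
limit to reach the whole space. Their example does, however, settle
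the question of Kubrusly and Duggal for incomplete spaces.

\begin{proposition}\label{ex}
There are a unitary operator $U$ on an infinite dimensional complex
Hilbert space $H$ and a vector $x\in H$ such that $H_0=\Lambda(U,x)$
is a dense linear subspace and $U(H_0)=H_0$. The restriction of $U$ to
the normed space $H_0$ is a weakly l-sequentially supercyclic isometry
which is not weakly stable.
\end{proposition}

Weak quasistability, on the other hand, requires neither completeness
nor sequences.

\begin{proposition}\label{quasi}
Let $\F$ be a norm bounded weakly supercyclic semigroup on an infinite
dimensional normed space. Then $0$ lies in the closure of $\F$ in the
weak operator topology. In particular, a power bounded weakly
supercyclic operator on such a space is weakly quasistable.
\end{proposition}

\section{Weak limits and strict cyclicity}

This section contains two lemmas and the proof of
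Proposition~\ref{quasi}. The first lemma is an elementary relative of
the angle criterion for non-supercyclicity, see
\cite[Chapter~9]{book}.

\begin{lemma}\label{cone}
Let $X$ be a normed space, let $E$ be a finite dimensional normed
space and let $F:X\to E$ be a continuous $\R$-linear map. If the set
$C=\{y\in X:\|y\|\leq\|Fy\|\}$ is weakly dense in $X$, then $\dim_\R
X\leq\dim_\R E$.
\end{lemma}

\begin{proof}
The function $y\mapsto\|Fy\|$ is weakly continuous and the norm of $X$
is weakly lower semicontinuous. Hence $C$ is weakly closed. Thus
$C=X$, and so $F$ is injective.
\end{proof}

We say that $x$ is {\it cyclic} for $\F$ if the linear span of
$O(\F,x)$ is norm dense. The closure of this span is weakly closed,
and a proper closed subspace is nowhere dense. Therefore $x$ is cyclic
whenever $O(\F,x)$ is weakly dense or $\Lambda(\F,x)$ is non-meagre.

\medskip

\noindent{\bf Remark.} Let $x$ be cyclic for $\F$ and let $(A_\alpha)$
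be a bounded net of operators commuting with $\F$. If $A_\alpha x\to0$
in norm, then $A_\alpha y\to0$ in norm for every $y\in X$. Indeed,
$A_\alpha Sx=SA_\alpha x\to0$ for $S\in\F$, and boundedness extends
the convergence to the closed span of these vectors. The same holds
for weak convergence.

\begin{proof}[Proof of Proposition~\ref{quasi}]
Let $O(\F,x)$ be weakly dense and put $M=\sup_{S\in\F}\|Sx\|$. Suppose
that $0$ is not in the weak closure of $\{Sx:S\in\F\}$. Then there are
$f_1,\dots,f_m\in X^*$ such that $\max_j|f_j(Sx)|\geq M$ for all
$S\in\F$. Hence $\|y\|\leq\max_j|f_j(y)|$ for all $y\in O(\F,x)$, and
$X$ is finite dimensional by Lemma~\ref{cone}. This is a
contradiction. So $S_\alpha x\to0$ weakly for some net in $\F$, and by
the Remark $S_\alpha\to0$ in the weak operator topology.

Now let $\F$ consist of the powers of an operator $T$. If $T^Nx=0$ for
some $N$, then the cyclicity of $x$ would make $X$ finite dimensional.
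Hence $0$ is in the weak closure of $\{T^nx:n\geq N\}$ for every $N$.
The Remark now gives $\inf_{n\geq N}|f(T^ny)|=0$ for all $N$, $y\in X$
and $f\in X^*$.
\end{proof}

The next lemma is the main step, and it is here that sequences and
completeness are used. Its conclusion says that the algebra generated
by $\F$ is {\it strictly cyclic} in the sense of Lambert \cite{lam}.
This allows us to apply the Gelfand theory to the space $X$ itself.

\begin{lemma}\label{strict}
Let $\F$ be a semigroup on a Banach space $X$ and let $\A$ be the norm
closed linear span of $\F$ in $L(X)$. Let $x\in X$ be such that
$\Lambda(\F,x)$ is non-meagre, and assume that there is $c>0$ for
which
\begin{equation}\label{norming}
\|S\|\leq c\|Sx\|\ \ \text{for every $S\in\F$.}
\end{equation}
Then $A\mapsto Ax$ is a linear homeomorphism of $\A$ onto $X$.
\end{lemma}

\begin{proof}
Note that $\A$ is a commutative unital Banach algebra. Let $W$ be the
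norm closure of
$$
\{Bx:B\in\A,\ \|B\|\leq1\}.
$$
The set $W$ is convex and symmetric. Being closed and convex, it is
weakly closed.

Let $y\in\Lambda(\F,x)$, so that $z_kS_kx\to y$ weakly for some
$z_k\in\K$ and $S_k\in\F$. A weakly convergent sequence is norm
bounded. By (\ref{norming}), there is therefore $m\in\N$ such that
$\|z_kS_k\|\leq m$ for all $k$. Hence $y\in mW$, and we have shown
that
$$
\Lambda(\F,x)\subseteq\bigcup_{m=1}^\infty mW.
$$
Since $\Lambda(\F,x)$ is non-meagre, the closed set $W$ has an
interior point. By convexity and symmetry, $W$ contains the closed
ball of some radius $r>0$ centred at $0$.

Fix $A\in\A$. If $B\in\A$ and $\|B\|\leq1$, then
$\|ABx\|=\|BAx\|\leq\|Ax\|$. Thus $\|Ay\|\leq\|Ax\|$ for every $y\in
W$. It follows that
$$
r\|A\|\leq\|Ax\|\leq\|x\|\,\|A\|\ \ \text{for every $A\in\A$.}
$$
So the map $A\mapsto Ax$ is an isomorphism onto a closed subspace of
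$X$. This subspace is dense because $x$ is cyclic.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{semi}}

\begin{proof}[Proof of Theorem~\ref{semi}]
Choose $x$ with $\Lambda(\F,x)=X$ and put
$$
M=\sup_{S\in\F}\|S\|,\qquad \epsilon=\inf_{S\in\F}\|Sx\|.
$$
If $\epsilon=0$, the conclusion follows from the Remark in Section~2.
We show that $\epsilon>0$ is impossible.

Suppose that $\epsilon>0$. Then (\ref{norming}) holds with
$c=M/\epsilon$, so Lemma~\ref{strict} applies. Let $\Delta$ be the
compact space of characters of $\A$ if $\K=\C$, and of the
complexification of $\A$ if $\K=\R$. For $S\in\F$ and $n\in\N$ we have
$S^n\in\F$, whence $\epsilon/\|x\|\leq\|S^n\|\leq M$. By the spectral
radius formula,
$$
\max_{\chi\in\Delta}|\chi(S)|=1\ \ \text{for every $S\in\F$.}
$$
Thus the closed sets $\Delta_S=\{\chi\in\Delta:|\chi(S)|=1\}$ are
non-empty and satisfy $\Delta_S\cap\Delta_{S'}=\Delta_{SS'}$ for
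$S,S'\in\F$. By compactness, there is $\chi\in\Delta$ such that
$|\chi(S)|=1$ for all $S\in\F$.

By Lemma~\ref{strict}, the formula
$$
F(Ax)=M\|x\|\,\chi(A),\qquad A\in\A,
$$
defines a continuous $\K$-linear map $F:X\to\C$. For $z\in\K$ and
$S\in\F$,
$$
\|zSx\|\leq|z|\,M\|x\|=|F(zSx)|.
$$
Since $O(\F,x)$ is weakly dense, Lemma~\ref{cone} gives $\dim_\R
X\leq2$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be the operator in question, $M=\sup_n\|T^n\|$ and $y\in X$.
By Theorem~\ref{semi}, $\inf_m\|T^my\|=0$. Since $\|T^ny\|\leq
M\|T^my\|$ for $n\geq m$, we get $\|T^ny\|\to0$.
\end{proof}

Corollary~\ref{iso} is immediate from Theorem~\ref{semi}.

\section{Proof of Theorem~\ref{growth}}

In this section $\K=\C$. The following lemma adapts to sets of the
second category the familiar fact that two independent eigenvectors of
the adjoint rule out supercyclicity, see \cite[Chapter~1]{book}.

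\begin{lemma}\label{eigen}
Let $X$ be a Banach space and $T\in L(X)$. If $T^*$ has two linearly
independent eigenvectors, then $\Lambda(T,x)$ is nowhere dense for
every $x\in X$.
\end{lemma}

\begin{proof}
Let $T^*f_j=\lambda_jf_j$ for $j=1,2$, where $f_1,f_2$ are linearly
independent and $|\lambda_2|\leq|\lambda_1|$. If $f_1(x)=0$, then
$\Lambda(T,x)\subseteq\ker f_1$ and we are done. Otherwise put
$a=|f_2(x)/f_1(x)|$. Let $t=|\lambda_2/\lambda_1|$ if
$\lambda_1\neq0$, and $t=0$ if $\lambda_1=0$. The set
$$
E=\{0,a\}\cup\{at^n:n\in\N\}
$$
is compact and countable. Hence
$$
Q=\{(u,v)\in\C^2:|v|=s|u|\ \text{for some}\ s\in E\}
$$
is closed and nowhere dense in $\C^2$. The map $F=(f_1,f_2):X\to\C^2$
takes every $zT^nx$ into $Q$, so $\Lambda(T,x)\subseteq F^{-1}(Q)$.
Since $F$ is continuous and open, $F^{-1}(Q)$ is nowhere dense.
\end{proof}

We also need a classical theorem of Gelfand \cite{gel}.

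\begin{thmA}
Let $U$ be an invertible isometry of a complex Banach space whose
spectrum is a single point $\lambda$. Then $U=\lambda I$.
\end{thmA}

Passing from $T$ to a limit isometry is a standard device. The
estimate (\ref{ar}) below, which we obtain in this way, also follows
from a theorem of Allan and Ransford \cite{ar}.

\begin{proof}[Proof of Theorem~\ref{growth}]
The vector $x$ is cyclic. If $\liminf_n\|T^nx\|/\omega_n=0$, we apply
the Remark in Section~2 to a subsequence of $T^n/\omega_n$, and we are
done. Suppose that this lower limit is positive. Then no $T^nx$
vanishes, so there is $\epsilon>0$ such that
\begin{equation}\label{lower}
\|T^nx\|\geq\epsilon\omega_n\geq\epsilon\|T^n\|\ \ \text{for all
$n\in\Z_+$.}
\end{equation}
Let $\A$ be the closed unital algebra generated by $T$. By
Lemma~\ref{strict}, each character $\chi$ of $\A$ defines a functional
$f_\chi\in X^*$ by $f_\chi(Ax)=\chi(A)$, and
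$T^*f_\chi=\chi(T)f_\chi$. Distinct characters are linearly
independent, so by Lemma~\ref{eigen} the algebra $\A$ has only one
character. Thus the spectrum of $T$ in $\A$ is a single point
$\lambda$.

Consider the seminorm
$$
\nu(y)=\limsup_{n\to\infty}\frac{\|T^ny\|}{\omega_n},\qquad y\in X.
$$
We have $\nu(x)\geq\epsilon$ and $\nu(Ay)\leq\|A\|\nu(y)$ for
$A\in\A$. Since $\omega_{n+1}/\omega_n\to1$, we also have
$\nu(Ty)=\nu(y)$. Let $Y$ be the completion of $X/\ker\nu$ in the norm
induced by $\nu$. Then $Y\neq\{0\}$, and the action of $\A$ on $X$
induces a unital homomorphism $\A\to L(Y)$ which takes $T$ to an
isometry $U$. The spectrum of $U$ is contained in the spectrum of $T$
in $\A$, so it equals $\{\lambda\}$. An isometry has spectral radius
$1$. Hence $|\lambda|=1$ and $U$ is invertible. By Theorem~A,
$U=\lambda I$. Therefore $\nu((T-\lambda I)x)=0$, that is,
\begin{equation}\label{ar}
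\|(T-\lambda I)T^nx\|=o(\omega_n)\ \ \text{as $n\to\infty$.}
\end{equation}

Now let $z_kT^{n_k}x\to y$ weakly. If $(n_k)$ takes some value $n$
infinitely often, then $y\in\C T^nx$. Otherwise $n_k\to\infty$. In
this case the numbers $|z_k|\omega_{n_k}$ are bounded, by
(\ref{lower}) and the boundedness of weakly convergent sequences. By
(\ref{ar}), $(T-\lambda I)z_kT^{n_k}x\to0$ in norm, and so
$(T-\lambda I)y=0$. Thus
$$
\Lambda(T,x)\subseteq\ker(T-\lambda I)\cup\bigcup_{n=0}^\infty\C T^nx.
$$
The lines $\C T^nx$ are nowhere dense because $\dim X>1$. Since
$\Lambda(T,x)$ is non-meagre, the closed subspace $\ker(T-\lambda I)$
must equal $X$. But $\lambda I$ has no cyclic vectors when $\dim X>1$.
This contradiction proves the theorem.
\end{proof}

For Corollary~\ref{hyp} we use the following result of Bayart and
Matheron \cite{bm}.

\begin{thmB}
A weakly supercyclic hyponormal operator on a complex Hilbert space is
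a scalar multiple of a unitary operator.
\end{thmB}

\begin{proof}[Proof of Corollary~\ref{hyp}]
Multiplying an operator by a non-zero scalar does not change its
projective orbits, and the zero operator is not cyclic. So the
hyponormal case follows from Theorem~B and Corollary~\ref{iso}.

Let $T$ be an $m$-isometry. Multiplying the defining identity by
$T^{*n}$ on the left and by $T^n$ on the right, we see that the $m$-th
differences of the sequence $T^{*n}T^n$ vanish. Hence
$$
T^{*n}T^n=B_0+nB_1+\dots+n^dB_d\ \ \text{for all $n\in\Z_+$,}
$$
where $d<m$, the operators $B_j$ are self-adjoint and $B_d\neq0$. It
follows that $\|T^n\|\leq\omega_n=C(n+1)^{d/2}$ for some $C>0$. Choose
$y$ with $\langle B_dy,y\rangle\neq0$. Then $\|T^ny\|/\omega_n$ has a
non-zero limit. By Theorem~\ref{growth}, $\Lambda(T,x)$ is meagre for
every $x$.
\end{proof}

\section{Proof of Proposition~\ref{ex}}

The operator below is the one from \cite{bm}. We only have to identify
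the weak sequential limits of its projective orbit. A compact set
$K\subset\T$ is a {\it Kronecker set} if every continuous function
$K\to\T$ is a uniform limit of monomials $z^m$ with $m\in\Z$. There
are Kronecker sets homeomorphic to the Cantor set
\cite[Chapter~5]{rud}. Fix such a set $K$ and a non-atomic Borel
probability measure $\mu$ on $K$. Let $H=L^2(\mu)$, let $U$ be the
operator of multiplication by $z$ and let $x=1$.

First, there are $n_k\to\infty$ such that
\begin{equation}\label{rigid}
z^{n_k}\to1\ \ \text{uniformly on $K$.}
\end{equation}
Indeed, no monomial equals the constant $e^{i/k}$ on the infinite set
$K$. So this constant can be approximated to within $1/k$ by some
$z^{m_k}$ with $|m_k|\geq k$, and we take $n_k=|m_k|$.

Let $G$ be the weak closure of $\{z^n:n\in\Z_+\}$ in $H$. By
(\ref{rigid}), $G$ contains $z^m$ for all $m\in\Z$, and hence all
continuous unimodular functions. A measurable unimodular function has
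the form $e^{i\theta}$ with $\theta$ real, bounded and measurable.
Approximating $\theta$ in $L^2(\mu)$ by real continuous functions, we
see that $e^{i\theta}\in G$.

Now let $f$ be measurable with $|f|\leq1$. Write $f=(u+v)/2$ with $u$
and $v$ measurable and unimodular. Since $\mu$ is non-atomic, $H$
contains an orthonormal sequence $(r_k)$ of functions with values in
$\{-1,1\}$. The functions $f+r_k(u-v)/2$ are unimodular and converge
weakly to $f$. Thus $G$ contains the unit ball of $L^\infty(\mu)$. The
weak topology is metrizable on bounded subsets of the separable space
$H$, so $L^\infty(\mu)\subseteq\Lambda(U,x)$.

Conversely, if a sequence $c_kz^{l_k}$ converges weakly, then the
scalars $c_k$ are bounded. The balls of $L^\infty(\mu)$ are weakly
closed in $H$, so the limit belongs to $L^\infty(\mu)$. Hence
$$
H_0=\Lambda(U,x)=L^\infty(\mu).
$$
This subspace is dense in $H$ and $U(H_0)=H_0$. Equip $H_0$ with the
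norm of $H$. Its weak topology is then the restriction of the weak
topology of $H$, so $U|_{H_0}$ is a weakly l-sequentially supercyclic
isometry. By (\ref{rigid}), $U^{n_k}x\to x$, so $U|_{H_0}$ is not
weakly stable. This proves Proposition~\ref{ex}.

\medskip

We end with a question. Let $T$ be any weakly l-sequentially
supercyclic operator on an infinite dimensional complex Banach space.
The argument with Lemmas~\ref{strict} and~\ref{eigen} in Section~4
shows that a subsequence of $T^n/\|T^n\|$ tends strongly to $0$,
unless the spectrum of $T$ is a single point. We do not know whether
this exception can really occur.

\begin{question}
Let $T$ be a weakly l-sequentially supercyclic operator on an infinite
dimensional complex Banach space. Must some subsequence of
$T^n/\|T^n\|$ tend to $0$ in the strong operator topology?
\end{question}

\end{document}
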